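\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\EKP}{\mathsf{EKP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Inst}{I}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
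\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Kronecker Representations and 't Hooft Bundles]{Kronecker Representations and the 't Hooft Components of Moduli Spaces of Instanton Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 2$. Instanton bundles of charge $k$ on $\PP^{2n+1}$ are described by representations of the Kronecker quiver $K_{2n+2}$ that satisfy a system of quadratic equations. In 1996 Ottaviani announced that, for $k\ge 9$, the symplectic 't Hooft bundles fill out an irreducible component of the moduli space of symplectic instanton bundles. This conjecture had been checked by computer for finitely many pairs $(n,k)$. We prove it for all $n\ge 2$ and $k\ge 9$, together with its analogue for instanton bundles without a symplectic structure. Both moduli spaces are therefore reducible in this range.

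The proof turns the deformation problem into a gluing problem for quadrics on subspaces of codimension two, which can be solved by hand.
\end{abstract}

\maketitle

\section*{Introduction}
Ever since the work of Atiyah--Drinfeld--Hitchin--Manin \cite{ADHM78}, instanton bundles on $\PP^3$ have been studied by means of linear monads. Okonek and Spindler \cite{OS86} extended the theory to projective spaces of odd dimension, where an instanton bundle of charge $k$ is the cohomology of a monad
\[ (0)\lra \cO_{\PP^{2n+1}}(-1)^k \lra \cO_{\PP^{2n+1}}^{2n+2k} \lra \cO_{\PP^{2n+1}}(1)^k \lra (0).\]
We write $\Inst(n,k)$ for the moduli space of these bundles and $\MI(n,k)$ for that of the symplectic ones. For $n\ge 2$ and large $k$, the expected dimensions of both spaces are negative. Their components thus cannot be found by counting parameters.

In \cite{Ot96} Ottaviani generalized the classical 't Hooft instantons to $\PP^{2n+1}$. He announced that, for $n\ge 2$ and $k\ge 9$, every infinitesimal symplectic deformation of a general 't Hooft bundle is again of 't Hooft type, so that these bundles are dense in a component of $\MI(n,k)$. The proof was deferred to a later article, which did not appear, see \cite[Rem.\,3.7]{CHMS14}. Costa, Hoffmann, Mir\'o-Roig and Schmitt \cite{CHMS14} treated the statement as a conjecture. They verified it by computer for eleven pairs $(n,k)$, all with $n\le 5$ and $k\le 10$, and they showed that it implies the reducibility of $\MI(n,k)$. Reducibility had been predicted in \cite{CO03}; for $\Inst(n,k)$ it was first observed in \cite{AO00}. The last chapter of Vanzo's thesis \cite{Va} deals with the same tangent space, using restrictions to subspaces of codimension two and computer experiments. To our knowledge, the conjecture has remained open.

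Our setting can be described in the language of Bissinger--Farnsteiner \cite{BF24}, who build on \cite{JP15}. They replace a Steiner bundle by its Kronecker representation and study the latter through algebraic families of small elementary test modules. Among these are the test modules of dimension vector $(1,2)$. The representation of an 't Hooft bundle is a subrepresentation of a direct sum of $n+k$ such modules, and its deformations turn out to be controlled by pairs of summands. \textit{Throughout, we work over $\CC$, and vector spaces have finite dimension.}

The article proceeds as follows. Section \ref{S:Pre} describes instanton monads and 't Hooft bundles in the language of representations. In Section \ref{S:Comp} we attach a gluing problem to a finite collection of subspaces and show how to increase its parameters. The initial cases, which live in $\PP^5$, are settled in Section \ref{S:Six} by placing most of the subspaces in special position with respect to the Segre threefold $\PP^1\times\PP^2$. The tools employed there, namely Gale duality (cf.\ \cite{EP00}) and specialization combined with semicontinuity, are classical. Section \ref{S:Def} returns to vector bundles and establishes our main result, whose proof involves no machine computation.

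\begin{thmA} Suppose that $n\ge 2$ and $k\ge 9$, and let $\cE$ be a general symplectic 't Hooft bundle of charge $k$ on $\PP^{2n+1}$. Then the following statements hold:
\begin{enumerate}
\item $\MI(n,k)$ is smooth at $\cE$. The closure of the locus of symplectic 't Hooft bundles is an irreducible component of dimension $4n^2+5nk$.
\item $\Inst(n,k)$ is smooth at $\cE$. The closure of the locus of all 't Hooft bundles is an irreducible component of dimension $4n^2+6nk-n-k+1$.
\item $\MI(n,k)$ and $\Inst(n,k)$ are reducible.
\end{enumerate}
\end{thmA}

\noindent
The final subsection concerns smaller charges. There we feed four of the cases computed in \cite{CHMS14} into our induction, so part (1) of the next result does depend on those computations.

\begin{thmB} Let $n\ge 2$ and $k\ge 3$.
\begin{enumerate}
\item If $n=3$ and $k\ge 6$, or if $n\ge 4$ and $k\ge 5$, then Theorem A(1) holds and $\MI(n,k)$ is reducible.
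\item If $k=3$, or $k=4$ and $n\le 5$, or $(n,k)=(3,5)$, or $n=2$ and $k\le 8$, then the symplectic 't Hooft bundles are not dense in a component of $\MI(n,k)$.
\end{enumerate}
\end{thmB}

\noindent
For $n\ge 2$ and $k\ge 3$, the only pairs we leave undecided are those with $k=4$ and $n\ge 6$.

\section{Preliminaries}\label{S:Pre}
\subsection{Kronecker representations and test modules}
Let $V$ be a vector space of dimension $r\ge 3$, viewed as the space of arrows of the Kronecker quiver $K_r$, and let $\PP(V)$ be its space of lines. A representation $M=(M_1,M_2,\psi)$ of $K_r$ is a linear map $\psi:V\otimes M_1\lra M_2$. We put $\psi_x:=\psi(x\otimes -)$ and write $M\in\EKP(K_r)$ if $\psi_x$ is injective for all $x\neq 0$. The functor
\[ \Theta(M):=\coker\big(M_1\otimes\cO_{\PP(V)}(-1)\lra M_2\otimes\cO_{\PP(V)}\big)\]
identifies $\EKP(K_r)$ with the category of Steiner bundles on $\PP(V)$, see \cite{JP15} and \cite[\S3.2]{BF24}. The simple representation of dimension vector $(1,0)$ is denoted $S_1$.

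A subspace $Z\subseteq V$ of codimension $2$ defines the \textit{test module}
\[ \coker Z:=(\CC,\,V/Z,\,x\otimes 1\mapsto x+Z).\]
These modules are elementary, and they are the shifts of the modules that detect relative projectivity on $2$-planes, cf.\ \cite[\S2.1, \S2.2]{BF24}.

Let $U:=\CC^2$, with the symplectic form $\langle\,,\rangle$ given by the determinant, and let $\pi:V\lra U$ be a surjection with kernel $Z$. The Koszul complex shows that $\Theta(\coker Z)$ is the ideal sheaf of $\PP(Z)$, twisted by $\cO(1)$. Twisting once more and taking sections, we get an exact sequence
\begin{equation}\label{E:Kos} (0)\lra \CC\pi\lra \Hom(V,U)\stackrel{\kappa_\pi}{\lra} I_Z\lra (0), \qquad \kappa_\pi(f)(x):=\langle\pi(x),f(x)\rangle, \end{equation}
where $I_Z\subseteq S^2V^*$ is the space of quadrics vanishing on $Z$. In particular, $\dim I_Z=2r-1$.

\subsection{Instanton monads}\label{S:Mon}
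Fix $n,k\ge 2$ and put $m:=n+k$. Let $\dim V=r=2n+2$ and $\dim A=k$, and let $B:=U^m$ be the orthogonal sum of $m$ copies of $U$. We set $\cH:=\Hom(V\otimes A,B)$ and let $\cH^\circ$ be the open set of those $\alpha$ with $(A,B,\alpha)\in\EKP(K_r)$. Consider the schemes
\begin{align*}
\cP&:=\{(\alpha',\alpha)\in\cH^\circ\times\cH^\circ \ ; \ \langle\alpha'_x(a'),\alpha_x(a)\rangle=0 \ \ \forall\, x\in V,\ a,a'\in A\},\\
\cQ&:=\{\alpha\in\cH^\circ \ ; \ \langle\alpha_x(a'),\alpha_x(a)\rangle=0\ \ \forall\, x\in V,\ a,a'\in A\},
\end{align*}
defined by the coefficients of the displayed quadrics in $x$. A point $(\alpha',\alpha)\in\cP$ gives a monad
\[ (0)\lra A\otimes\cO(-1)\stackrel{\alpha}{\lra} B\otimes\cO\stackrel{\beta}{\lra} A^*\otimes\cO(1)\lra (0), \qquad \beta_x(b):=\langle\alpha'_x(-),b\rangle.\]
Its cohomology is an \textit{instanton bundle} of rank $2n$ and charge $k$. The \textit{symplectic} instanton bundles are those given by pairs $(\alpha,\alpha)$ with $\alpha\in\cQ$.

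The group $\GL(A)\times\Sp(B)$ acts on $\cQ$, and $\GL(A)\times\GL(A)\times\GL(B)$ acts on $\cP$. Here $g\in\GL(B)$ sends $(\alpha',\alpha)$ to $((g^\dagger)^{-1}\alpha',g\alpha)$, with $g^\dagger$ the adjoint of $g$. According to \cite{CO03}, the schemes $\cQ$ and $\cP$ are affine, the orbits correspond to the isomorphism classes of bundles, and the actions are free modulo central subgroups $\{\pm1\}$ and $\CC^\times$, respectively. The geometric quotients are $\MI(n,k)$ and $\Inst(n,k)$. By Luna's slice theorem \cite{Lu73}, the quotient maps are principal bundles. Smoothness and irreducible components may thus be studied on $\cQ$ and $\cP$, and
\begin{equation}\label{E:Grp} \dim\cQ-\dim\MI(n,k)=k^2+m(2m+1), \qquad \dim\cP-\dim\Inst(n,k)=2k^2+4m^2-1 \end{equation}
holds for the local dimensions at corresponding points.

\begin{Remark} Some authors also require an instanton bundle to be trivial on a general line. This open condition is met by the symplectic bundles that occur below (cf.\ \cite[\S3]{CHMS14}), so our results hold under either convention. \end{Remark}

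\subsection{'t Hooft representations}\label{S:tH}
Given $\pi=(\pi_i)\in\Hom(V,U)^m$ and $\lambda=(\lambda_i)\in(A^*)^m$, we define $\alpha^{\pi,\lambda}\in\cH$ by
\[ \alpha^{\pi,\lambda}_x(a):=(\lambda_1(a)\pi_1(x),\ldots,\lambda_m(a)\pi_m(x)).\]
Put $Z_i:=\ker\pi_i$. We call $(\pi,\lambda)$ \textit{admissible} if any $k$ of the $\lambda_i$ are linearly independent and any $n+1$ of the $Z_i$ have intersection $(0)$. This is a non-empty open condition. It forces $Z_i$ to have codimension $2$, and $Z_i+Z_j=V$ for $i\ne j$. Let
\[ R:=\{t\in\CC^m \ ; \ \textstyle\sum_i t_i\lambda_i=0\},\]
and let $\rho_i\in R^*$ be the $i$-th coordinate function. Then $\dim R=n$, and $(\rho_i)$ is the Gale dual of $(\lambda_i)$.

\begin{Lem}\label{tH1} Let $(\pi,\lambda)$ and $(\pi,\lambda')$ be admissible, $M:=(A,B,\alpha^{\pi,\lambda})$. Then the following statements hold:
\begin{enumerate}
\item There is an exact sequence
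\[(0)\lra M\lra\bigoplus_{i=1}^m\coker Z_i\stackrel{(\rho_i)}{\lra} R^*\otimes S_1\lra (0).\]
\item We have $(\alpha^{\pi,\lambda'},\alpha^{\pi,\lambda})\in\cP$ and $\alpha^{\pi,\lambda}\in\cQ$.
\item The bundle $\cE$ defined by $(\alpha^{\pi,\lambda'},\alpha^{\pi,\lambda})$ satisfies $h^0(\cE(1))\ge n$.
\end{enumerate}
\end{Lem}

\begin{proof} (1) Identify $V/Z_i$ with $U$ via $\pi_i$. The first map is $(\lambda_i):A\lra\CC^m$ at the first vertex and the identity of $B$ at the second. Its cokernel is $\CC^m/A\cong R^*$.

(2) A vector $x\neq 0$ lies in at most $n$ of the $Z_i$, and a vector $a\neq0$ is annihilated by at most $k-1$ of the $\lambda_i$. As $m>n+k-1$, we get $\alpha^{\pi,\lambda}\in\cH^\circ$. The equations follow from $\langle\pi_i(x),\pi_i(x)\rangle=0$.

(3) The $m$ maps $x\mapsto(0,\ldots,\pi_i(x),\ldots,0)$ are linearly independent sections of $(\ker\beta)(1)$. Hence $h^0(\cE(1))\ge m-k=n$. \end{proof}

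\begin{Definition} The bundles of Lemma \ref{tH1}(3) are called \textit{'t Hooft bundles}. Those with $\lambda'=\lambda$ are the \textit{symplectic 't Hooft bundles}. \end{Definition}

\noindent
The symplectic ones form a dense subset of the family defined in \cite{Ot96} and \cite[Def.\,3.3]{CHMS14}. The sequence in (1) is an analogue in codimension two of the description of the modules of hyperplane arrangements in \cite[\S2.4]{BF24}. It encodes $M$ by the pairs $(\rho_i,Z_i)$, to which we now turn.

\section{Compatible families}\label{S:Comp}
In this section and the next, $R$ and $V$ are arbitrary vector spaces, $m$ is any positive integer, $\ep\in\{\pm1\}$, and $d\in\{0,1,2\}$.

\subsection{The restriction map}
A \textit{system} $X=(\rho_i,Z_i)_{1\le i\le m}$ consists of functionals $\rho_i\in R^*$ and subspaces $Z_i\subseteq V$. For $Y\in R\otimes S^dZ^*$ and $\rho\in R^*$, we denote the contraction by $Y(\rho)\in S^dZ^*$. Let $S^\ep R\subseteq R\otimes R$ be the space of symmetric ($\ep=1$) or skew-symmetric ($\ep=-1$) tensors, regarded as bilinear forms on $R^*$. The space of \textit{compatible families} is
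\[ \cG^\ep_d(X):=\Big\{(Y_i)\in\bigoplus_{i=1}^mR\otimes S^dZ_i^* \ ; \ Y_i(\rho_j)=\ep Y_j(\rho_i) \text{ on } Z_i\cap Z_j \text{ for all } i,j\Big\}.\]
The case $i=j$ is included. It is void for $\ep=1$ and reads $Y_i(\rho_i)=0$ for $\ep=-1$. There is a linear map
\[ \res:S^\ep R\otimes S^dV^*\lra\cG^\ep_d(X) \ \ ; \ \ Q\mapsto (Q(\rho_i,-)|_{Z_i})_{1\le i\le m}.\]

\begin{Definition} We say that $X$ is \textit{$(\ep,d)$-exact} if $\res$ is bijective. A \textit{configuration of type $(s,v,m)$} is a system with $\dim R=s$ and $\dim V=v\ge 4$, whose subspaces have codimension $2$ and satisfy $Z_i+Z_j=V$ for $i\neq j$. We write $G^\ep_d(s,v,m)$ for the statement that some configuration of this type is $(\ep,d)$-exact. \end{Definition}

\begin{Lem}\label{Res1} The following statements hold:
\begin{enumerate}
\item Exactness is an open condition in every algebraic family of systems in which all dimensions $\dim Z_i\cap Z_j$ are constant. In particular, $G^\ep_d(s,v,m)$ implies that a general configuration of type $(s,v,m)$ is $(\ep,d)$-exact.
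\item If the $\rho_i$ span $R^*$, then $X$ is $(\ep,0)$-exact.
\end{enumerate}
\end{Lem}

\begin{proof} (1) In such a family, $\res$ and the equations defining $\cG^\ep_d(X)$ form a complex $(0)\to F_0\to F_1\to F_2$ of vector bundles. Exactness of the fibers at $F_0$ and $F_1$ is open. The configurations of a given type form an irreducible variety.

(2) We may assume that $\rho_1,\ldots,\rho_s$ is a basis of $R^*$. Given $(Y_i)\in\cG^\ep_0(X)$, there is a unique $Q\in R\otimes R$ with $Q(\rho_i,-)=Y_i$ for $i\le s$, and it lies in $S^\ep R$. For $i\le s$ and any $j$ we have $Y_j(\rho_i)=\ep Q(\rho_i,\rho_j)=Q(\rho_j,\rho_i)$, whence $Y_j=Q(\rho_j,-)$. \end{proof}

\subsection{Gale duality}\label{S:Gale}
Let $X$ be a system whose functionals span $R^*$. They embed $R$ into $\CC^m$. We write $A^*:=\CC^m/R$ and let $\lambda_i\in A^*$ be the image of the $i$-th unit vector. For the system $(\rho_i,Z_i)$ of Section \ref{S:tH}, this recovers the given $\lambda_i$. Let $I_i\subseteq S^dV^*$ be the space of forms vanishing on $Z_i$, so that $I_i+I_j$ consists of the forms vanishing on $Z_i\cap Z_j$. We put
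\begin{align*}
\cD^\ep_d&:=\{(q_{ij})_{1\le i,j\le m} \ ; \ q_{ij}=\ep q_{ji}\in I_i\cap I_j\},\\
\cK^\ep_d&:=\Big\{(q_i)\in\bigoplus_{i=1}^mA^*\otimes I_i \ ; \ \sum_{i=1}^m\lambda_i\otimes q_i\in S^\ep A^*\otimes S^dV^*\Big\},
\end{align*}
and consider the linear map
\[ \partial:\cD^\ep_d\lra\cK^\ep_d \ \ ; \ \ (q_{ij})\mapsto\Big(\sum_{j=1}^m\lambda_j\otimes q_{ij}\Big)_{1\le i\le m}.\]

\begin{Prop}\label{Gale1} We have $\ker\partial\cong\ker\res$ and $\coker\partial\cong\coker\res$. Thus, $X$ is $(\ep,d)$-exact if and only if $\partial$ is bijective. \end{Prop}

\begin{proof} We work with $(m\times m)$-matrices over $S^dV^*$ and call $q$ \textit{$\ep$-symmetric} if $q=\ep q^t$. Let $\mathsf{N}$ be the space of matrices whose $i$-th row has entries in $I_i$ for every $i$. Let $\mathsf{R}$ be the space of matrices $Y$ whose rows $Y_i$ lie in $R\otimes S^dV^*$, so that $Y_{ij}=Y_i(\rho_j)$. The $\ep$-symmetric elements of $\mathsf{N}$ form $\cD^\ep_d$, and those of $\mathsf{R}$ form $S^\ep R\otimes S^dV^*$. Both $\ker\partial$ and $\ker\res$ are the space of $\ep$-symmetric elements of $\mathsf{N}\cap\mathsf{R}$.

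To compare the cokernels, we consider
\[ \Omega:=\{(q,Y)\in\mathsf{N}\times\mathsf{R} \ ; \ q-Y \text{ is $\ep$-symmetric}\}.\]

\medskip
(i) \textit{Reducing the rows of $q$ modulo $R$ defines a surjection $p_1:\Omega\lra\cK^\ep_d$.}

\smallskip\noindent
The projection onto $A^*\otimes A^*\otimes S^dV^*$ commutes with transposition and has kernel $\mathsf{R}+\mathsf{R}^t$. Hence $p_1$ takes values in $\cK^\ep_d$. Conversely, lift an element of $\cK^\ep_d$ to $q\in\mathsf{N}$. Then $\Phi:=q-\ep q^t$ equals $Y'+(Y'')^t$ for some $Y',Y''\in\mathsf{R}$. Since $\Phi=\frac12(\Phi-\ep\Phi^t)$, the matrix $Y:=\frac12(Y'-\ep Y'')$ satisfies $\Phi=Y-\ep Y^t$. Thus $(q,Y)\in\Omega$. \hfill$\diamond$

\medskip
(ii) \textit{The map $p_2:(q,Y)\mapsto(Y_i|_{Z_i})$ is a surjection $\Omega\lra\cG^\ep_d(X)$.}

\smallskip\noindent
For $Y\in\mathsf{R}$, the family $(Y_i|_{Z_i})$ is compatible if and only if $Y_{ij}-\ep Y_{ji}\in I_i+I_j$ for all $i,j$. This means that $Y-\ep Y^t=q-\ep q^t$ for some $q\in\mathsf{N}$. It remains to note that forms on $Z_i$ extend to $V$. \hfill$\diamond$

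\medskip\noindent
Put $\Omega_0:=\{(Y,Y)\ ;\ Y\in\mathsf{N}\cap\mathsf{R}\}$, $\Omega_1:=\cD^\ep_d\times(0)$ and $\Omega_2:=(0)\times(S^\ep R\otimes S^dV^*)$. We have $p_1(q,Y)=0$ if and only if $q\in\mathsf{R}$, so $\ker p_1=\Omega_0+\Omega_2$. Likewise, $p_2(q,Y)=0$ if and only if $Y\in\mathsf{N}$, so $\ker p_2=\Omega_0+\Omega_1$. As $p_1|_{\Omega_1}=\partial$ and $p_2|_{\Omega_2}=\res$, both cokernels are isomorphic to $\Omega/(\Omega_0+\Omega_1+\Omega_2)$. \end{proof}

\subsection{Enlarging configurations}
Our first lemma adds two arrows to the quiver and one test module to the configuration. The old test modules are inflated, in the sense of \cite[\S5.3]{BF24}.

\begin{Lem}\label{En1} Suppose that $G^\ep_d(s,v,m)$ holds, and that $G^\ep_e(s+1,v,m)$ holds for $0\le e<d$. Then $G^\ep_d(s+1,v+2,m+1)$ holds. \end{Lem}

\begin{proof} Let $\dim R=s+1$ and $\dim V'=v$. Fix $\rho_{m+1}\in R^*\smallsetminus\{0\}$ and put $R':=\ker\rho_{m+1}$. By Lemma \ref{Res1}(1), a general configuration $X'=(\rho_i,Z_i')_{i\le m}$ on $(R,V')$ is $(\ep,e)$-exact for all $e<d$, and $X'':=(\rho_i|_{R'},Z_i')_{i\le m}$ is $(\ep,d)$-exact. We set
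\[ V:=V'\oplus\CC^2,\qquad Z_i:=Z_i'\oplus\CC^2 \ \ (i\le m),\qquad Z_{m+1}:=V'.\]
This defines a configuration $X$ of type $(s+1,v+2,m+1)$. The source and the target of $\res$ are graded by the degree $j$ in the two new variables, and $\res$ respects this grading.

Let $1\le j\le d$. Forms of this degree vanish on $Z_{m+1}$, so the index $m+1$ contributes neither unknowns nor conditions. The $j$-th component of $\res$ is thus a direct sum of $j+1$ copies of the restriction map of $X'$ in degree $d-j$, and it is bijective.

Let $j=0$. The unknowns are $Y_i\in R\otimes S^d(Z_i')^*$ for $i\le m$ and $Y_{m+1}\in R\otimes S^d(V')^*$, with $Y_{m+1}(\rho_{m+1})=0$ in case $\ep=-1$. Every such $Y_{m+1}$ is of the form $Q(\rho_{m+1},-)$ for some $Q\in S^\ep R\otimes S^d(V')^*$. Moreover, $Q(\rho_{m+1},-)=0$ if and only if $Q\in S^\ep R'\otimes S^d(V')^*$. A compatible family with $Y_{m+1}=0$ has $Y_i(\rho_{m+1})=0$ on $Z_i\cap Z_{m+1}=Z_i'$, so these families are precisely the elements of $\cG^\ep_d(X'')$. Bijectivity now follows from the exactness of $X''$. \end{proof}

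\begin{Lem}\label{En2} If $m\ge 8$, then $G^\ep_2(2,6,m)$ implies $G^\ep_2(2,6,m+1)$. \end{Lem}

\begin{proof} Take a general configuration of type $(2,6,m+1)$. Its first $m$ members form an exact configuration. Hence $\res$ is injective, and modulo its image every compatible family has $Y_1=\cdots=Y_m=0$. The quadric $Y_{m+1}(\rho_i)$ then vanishes on $L_i:=\PP(Z_i\cap Z_{m+1})$ for $i\le m$. The $L_i$ are general lines in $\PP(Z_{m+1})\cong\PP^3$.

That these conditions force $Y_{m+1}=0$ is an open property of the pairs $(\rho_i,L_i)$. It holds if $\rho_1=\cdots=\rho_4$ and $\rho_5=\cdots=\rho_8$ form a basis of $R^*$, because no quadric surface contains four general lines. \end{proof}

\section{Configurations in dimension six}\label{S:Six}
Let $W$ be a vector space of dimension $3$. We identify its $2$-dimensional subspaces $\ell_i$ with lines in $\PP(W)$ and write $p_{ij}:=\ell_i\cap\ell_j$.

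\subsection{Lines in the plane}
Let $C\subseteq\PP(W)$ be a union of more than $d$ lines, no three of which are concurrent. Forms of degree $d$ on these lines that agree at the nodes define a section of $\cO_C(d)$. Since line bundles on $\PP^2$ have no first cohomology, we obtain:

\medskip
($\mathrm{N}$) \textit{Such forms are the restrictions of a unique element of $S^dW^*$.}

\begin{Lem}\label{Pl1} Let $\dim R=3$ and $m\ge 9$. A general system $(\rho_i,\ell_i)_{i\le m}$ is $(\ep,1)$-exact. \end{Lem}

\begin{proof} By Lemma \ref{Res1}(1), it suffices to find one exact system with distinct lines. Split $\{1,\ldots,m\}$ into sets $\Gamma_1,\Gamma_2,\Gamma_3$ with at least three elements each. Let $\rho^1,\rho^2,\rho^3$ be a basis of $R^*$, put $\rho_i:=\rho^a$ for $i\in\Gamma_a$, and take general lines. Writing $y_i^b:=Y_i(\rho^b)$, the conditions read
\[ y_i^b=\ep y_j^a \ \text{ on } \ell_i\cap\ell_j \qquad (i\in\Gamma_a,\ j\in\Gamma_b).\]
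The problem splits according to the unordered pair $\{a,b\}$. For $a=b$ we apply (N) if $\ep=1$, and we have $y_i^a=0$ if $\ep=-1$. For $a\neq b$ we need the following claim.

\medskip
($\ast$) \textit{Linear forms $f_i$ on $\ell_i$ $(i\in\Gamma_a\cup\Gamma_b)$ that agree at $p_{ij}$ for all $i\in\Gamma_a$, $j\in\Gamma_b$ are the restrictions of a unique linear form.}

\smallskip\noindent
Uniqueness is clear. A linear form on a line is determined by its values at two points, so we may assume $|\Gamma_a|=|\Gamma_b|=3$. By semicontinuity, it is enough to find six lines for which the space of solutions has dimension $3$. In affine coordinates, take the lines $x=0,1,2$ for $\Gamma_a$ and the lines $y=0$, $y=1$, $y=x+3$ for $\Gamma_b$. There is $P\in\langle 1,x,y,xy\rangle$ that restricts to the given functions on $y=0$ and $y=1$. It then also restricts to those on the three vertical lines. On $y=x+3$, the polynomial $P$ has degree $\le 2$ and agrees with an affine function at three points, hence everywhere. Consequently, $xy$ does not occur in $P$. \end{proof}

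\begin{Lem}\label{Pl2} Let $\dim R=2$. A general system $(\rho_i,\ell_i)_{i\le 9}$ is $(\ep,2)$-exact. \end{Lem}

\begin{proof} Fix a non-zero alternating form $\det$ on $R^*$. If $\rho\ne 0$ and $Y(\rho)=0$, then $Y=\det(\rho,-)\,g$ for a unique form $g$.

Let $\ep=-1$. Then $Y_i=\det(\rho_i,-)\,g_i$. As the $\rho_i$ are pairwise independent, compatibility means that $g_i=g_j$ at $p_{ij}$. The assertion follows from (N).

Let $\ep=1$. Once again, one exact system suffices. Split the indices into three sets $\Gamma_1,\Gamma_2,\Gamma_3$ of size $3$. Choose pairwise independent $\rho^1,\rho^2,\rho^3\in R^*$, put $\rho_i:=\rho^a$ for $i\in\Gamma_a$, and take general lines. Given a compatible family, (N) shows that the forms $Y_i(\rho^a)$, $i\in\Gamma_a$, are the restrictions of a unique $F_a\in S^2W^*$. There is a unique $Q\in S^2R\otimes S^2W^*$ with $Q(\rho^a,\rho^a)=F_a$ for $a=1,2,3$. Hence $\res$ is injective, and after subtracting $\res(Q)$ we have $Y_i=\det(\rho^a,-)\,g_i$ for $i\in\Gamma_a$. The remaining conditions are
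\begin{equation}\label{E:Web} g_i+g_j=0 \ \text{ at } p_{ij} \qquad (i\in\Gamma_a,\ j\in\Gamma_b,\ a\ne b). \end{equation}
It remains to show that \eqref{E:Web} forces all $g_i$ to vanish. This is an open condition on the nine lines, as long as lines from different sets are distinct.

In affine coordinates $x,y$, put $z:=x+y$. Let the three sets of lines be given by $h_1(x)=0$, $h_2(y)=0$ and $h_3(z)=0$, where the $h_a$ are monic cubics with simple roots. The $g_i$ are now polynomials of degree $\le 2$ on these lines. Let $P(x,y)$ be the polynomial of degree $\le2$ in each variable that restricts to $g_i$ for $i\in\Gamma_1$. By \eqref{E:Web}, it restricts to $-g_j$ for $j\in\Gamma_2$.

Let $P_1$ be the remainder of $P$ on division by $h_1(x)$ in $\CC[z][x]$, and let $P_2$ be its remainder on division by $h_2(y)$ in $\CC[z][y]$. For $l\in\Gamma_3$, the polynomial $g_l$ equals $-P$ at the three points of $\ell_l$ where $h_1(x)=0$, and it equals $P$ at the three points where $h_2(y)=0$. Therefore $g_l=-P_1=P_2$ on $\ell_l$, and $h_3(z)$ divides $P_1+P_2$.

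We thus have to show that the linear map
\[ \Psi:P\mapsto P_1+P_2 \bmod h_3(z)\]
is injective for general $h_1,h_2,h_3$. With respect to the bases $(x^iy^j)_{i,j\le 2}$ and $(x^iz^j)_{i,j\le 2}$, its matrix depends polynomially on the coefficients of the $h_a$. We may therefore test injectivity at $h_1=x^3$, $h_2=y^3$, $h_3=z^3$, where $\Psi$ preserves degrees. In this case $P_1+P_2=2P$ for $\deg P\le 2$, while
\[ x^2y\mapsto z(x^2+xy-y^2),\qquad xy^2\mapsto z(y^2+xy-x^2),\qquad x^2y^2\mapsto z^2(x^2+y^2).\]
No non-trivial linear combination of $x^2+xy-y^2$ and $y^2+xy-x^2$ is a multiple of $(x+y)^2$, and $x+y$ does not divide $x^2+y^2$. Hence $\Psi$ is injective. It follows that $P=0$, so that all $g_i$ vanish. \end{proof}

\subsection{Segre configurations}
Let $V:=U\otimes W$. Distinct lines $\ell_i$ give subspaces $Z_i:=U\otimes\ell_i$ of codimension $2$, with $Z_i\cap Z_j=U\otimes p_{ij}$ and $Z_i+Z_j=V$.

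\begin{Prop}\label{Seg1} The following statements hold:
\begin{enumerate}
\item $G^\ep_1(3,6,m)$ is true for $m\ge 9$.
\item $G^\ep_2(2,6,m)$ is true for $m\ge 11$.
\end{enumerate}
\end{Prop}

\begin{proof} (1) In degree $1$, the restriction map of $(\rho_i,U\otimes\ell_i)$ is the tensor product of $U^*$ with that of $(\rho_i,\ell_i)$. Now apply Lemma \ref{Pl1}.

(2) In view of Lemma \ref{En2}, we may assume $m=11$. Consider the decomposition
\[ S^2V^*=(S^2U^*\otimes S^2W^*)\oplus\fd,\qquad \fd:=\textstyle\bigwedge^2U^*\otimes\bigwedge^2W^*,\]
which is compatible with restriction to the subspaces $U\otimes W'$, $W'\subseteq W$. The space $\fd$ is spanned by the three maximal minors of the generic $(2\times3)$-matrix, and these define the Segre threefold $\Sigma=\PP(U)\times\PP(W)$. On $Z_i=U\otimes\ell_i$, the space $\fd$ restricts onto $\CC\delta_i$, where $\delta_i$ is an equation of the quadric surface $\Sigma\cap\PP(Z_i)$.

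Let $\rho_{10},\rho_{11}$ be a basis of $R^*$, and let $Z_{10},Z_{11}\subseteq V$ be general subspaces of codimension $2$. For $\nu\in\{10,11\}$, the curve $C_\nu:=\Sigma\cap\PP(Z_\nu)$ is a twisted cubic that projects isomorphically onto a conic in $\PP(W)$. We record:
\begin{enumerate}
\item[(a)] $\fd$ restricts isomorphically onto the space of quadrics on $Z_\nu$ that contain $C_\nu$.
\item[(b)] The restriction $\fd\lra S^2(Z_{10}\cap Z_{11})^*$ is bijective.
\end{enumerate}
Statement (a) is classical. Statement (b) holds because $Z_{10}\cap Z_{11}$ is general and the minors of $\left(\begin{smallmatrix} x&y&0\\0&x&y\end{smallmatrix}\right)$ are $x^2,xy,y^2$.

Now take general pairs $(\rho_i,\ell_i)_{i\le 9}$, and put $Z_i:=U\otimes\ell_i$. Then $C_\nu\cap\PP(Z_i)$ consists of the two points of $C_\nu$ lying over $\ell_i$. As this set is finite, $L_{i\nu}:=\PP(Z_i\cap Z_\nu)$ is a line, and $\delta_i$ does not vanish identically on it. We thus have a configuration of type $(2,6,11)$. Moreover:
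\begin{enumerate}
\item[(c)] If $Y\in R\otimes H^0(\cO_{C_\nu}(2))$ and $Y(\rho_i)$ vanishes on $C_\nu\cap\PP(Z_i)$ for all $i\le 9$, then $Y=0$.
\end{enumerate}
Indeed, (c) is an open condition on $(\rho_i,\ell_i)_{i\le 9}$. It holds when $\rho_1=\cdots=\rho_4$ and $\rho_5=\cdots=\rho_8$ form a basis of $R^*$, since $\cO_{C_\nu}(2)$ has degree $6<8$.

Let $(Y_i)_{i\le 11}$ be a compatible family. We apply Lemma \ref{Pl2} to the components of $Y_1,\ldots,Y_9$ that belong to $S^2U^*$. After subtracting $\res(Q_1)$ for a suitable $Q_1\in S^\ep R\otimes S^2U^*\otimes S^2W^*$, we have
\begin{equation}\label{E:delta} Y_i\in R\otimes\delta_i \qquad (i\le 9). \end{equation}
On $L_{i\nu}$, the form $Y_\nu(\rho_i)=\ep Y_i(\rho_\nu)$ is then a multiple of $\delta_i$, so it vanishes on $C_\nu\cap\PP(Z_i)$. By (c) and (a), there is a unique $D_\nu\in R\otimes\fd$ with $Y_\nu=D_\nu|_{Z_\nu}$. Owing to (b), compatibility yields $D_\nu(\rho_{\nu'})=\ep D_{\nu'}(\rho_\nu)$ in $\fd$ for $\nu,\nu'\in\{10,11\}$. Hence there is $Q_2\in S^\ep R\otimes\fd$ with $Q_2(\rho_\nu,-)=D_\nu$. Subtracting $\res(Q_2)$ preserves \eqref{E:delta} and gives $Y_{10}=Y_{11}=0$. Now $Y_i(\rho_\nu)$ is a multiple of $\delta_i$ that vanishes on $L_{i\nu}$, so it is zero. As $\rho_{10},\rho_{11}$ is a basis, we get $Y_i=0$. Thus $\res$ is surjective.

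Suppose that $\res(Q_1+Q_2)=0$, with $Q_1$ and $Q_2$ in the two summands above. Lemma \ref{Pl2} gives $Q_1=0$. Then (a) yields $Q_2(\rho_\nu,-)=0$ for $\nu=10,11$, whence $Q_2=0$. \end{proof}

\subsection{The gluing theorem}

\begin{Thm}\label{Glu1} Let $n\ge 2$ and $k\ge 9$. Then $G^\ep_1(n+1,2n+2,n+k)$ and $G^\ep_2(n,2n+2,n+k)$ hold for both signs $\ep$. \end{Thm}

\begin{proof} We fix $k$ and use induction on $n$, the case $n=2$ being Proposition \ref{Seg1}. By Lemma \ref{Res1}(2), the statement $G^\ep_0(s,2n+2,n+k)$ is true for $s\le n+k$. Lemma \ref{En1}, applied with $(d,s)=(1,n+1)$ and with $(d,s)=(2,n)$, therefore carries both assertions from $n$ to $n+1$. \end{proof}

\section{Deformations of 't Hooft bundles}\label{S:Def}
We return to the notation of Sections \ref{S:Mon} and \ref{S:tH}. Let $(\pi,\lambda)$ be admissible, and put $\alpha:=\alpha^{\pi,\lambda}$. Then $X=(\rho_i,Z_i)$ is a configuration of type $(n,2n+2,m)$. By Gale duality, a general pair $(\pi,\lambda)$ gives a general configuration. We use the notation of Section \ref{S:Gale} with $d=2$.

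\subsection{Tangent spaces}
For $\xi\in\cH$, define $b_\xi\in A^*\otimes A^*\otimes S^2V^*$ by $b_\xi(a,a')(x):=\langle\alpha_x(a),\xi_x(a')\rangle$, and put
\[ T^\ep:=\{\xi\in\cH \ ; \ b_\xi(a,a')=\ep\, b_\xi(a',a) \ \ \forall\, a,a'\in A\}.\]
Differentiating the equations of $\cQ$ gives $T_\alpha\cQ=T^+$. Similarly, $T_{(\alpha,\alpha)}\cP$ consists of the pairs $(\xi',\xi)$ with $b_{\xi'}(a,a')=b_\xi(a',a)$. This space is stable under interchanging $\xi$ and $\xi'$, so that
\begin{equation}\label{E:TP} T_{(\alpha,\alpha)}\cP=\{(\xi,\xi)\ ;\ \xi\in T^+\}\oplus\{(-\xi,\xi)\ ;\ \xi\in T^-\}. \end{equation}
Let $\fg^\ep:=\{g\in\End(B)\ ;\ \langle b,gb'\rangle=\ep\langle b',gb\rangle \ \ \forall\, b,b'\in B\}$. Thus $g^\dagger=-\ep g$ for $g\in\fg^\ep$, and $\fg^+$ is the Lie algebra of $\Sp(B)$. The deformations of 't Hooft type are
\begin{align*}
T_0^+&:=\{g\alpha+\alpha^{\pi,\dot\lambda}+\alpha^{\dot\pi,\lambda} \ ; \ g\in\fg^+,\ \dot\lambda\in(A^*)^m,\ \dot\pi\in\Hom(V,U)^m\},\\
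T_0^-&:=\{g\alpha+\alpha^{\pi,\dot\lambda} \ ; \ g\in\fg^-,\ \dot\lambda\in(A^*)^m\}.
\end{align*}

\begin{Prop}\label{Tan1} The following statements hold:
\begin{enumerate}
\item We have $T_0^\ep\subseteq T^\ep$, as well as $\dim T^\ep=mk+\dim\cK^\ep_2$ and $\dim T_0^\ep=mk+\rk\partial$.
\item We have $mk+\dim\cD^+_2=m(6n+3k+1)$ and $mk+\dim\cD_2^-=m(2n+3k-2)$.
\item If $X$ is $(\ep,2)$-exact, then $T^\ep=T_0^\ep$, and this space has dimension $mk+\dim\cD^\ep_2$.
\end{enumerate}
\end{Prop}

\begin{proof} Write $\cH=\bigoplus_{i=1}^mA^*\otimes\Hom(V,U)$. By \eqref{E:Kos}, the maps $\kappa_{\pi_i}$ induce a surjection
\[ \kappa:\cH\lra\bigoplus_{i=1}^mA^*\otimes I_i,\]
whose kernel $\{\alpha^{\pi,\dot\lambda}\ ;\ \dot\lambda\in(A^*)^m\}$ has dimension $mk$. If $\kappa(\xi)=(q_i)$, then $b_\xi=\sum_i\lambda_i\otimes q_i$. Hence $T^\ep=\kappa^{-1}(\cK^\ep_2)$.

For $i\neq j$, the map $(\pi_i,\pi_j):V\lra U^2$ is surjective. In suitable coordinates, $I_i$ and $I_j$ are thus the quadrics in the ideals $(x_1,x_2)$ and $(x_3,x_4)$. It follows that $I_i\cap I_j$ has dimension $4$, and that its elements are the quadrics
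\[ x\mapsto\langle\pi_i(x),g_{ij}\pi_j(x)\rangle \]
with $g_{ij}\in\End(U)$ uniquely determined.

(1) It suffices to show that $\kappa(T_0^\ep)=\im\partial$. For a block matrix $g=(g_{ij})\in\fg^\ep$, the quadrics $q_{ij}(x):=\langle\pi_i(x),g_{ij}\pi_j(x)\rangle$ form an element $q\in\cD^\ep_2$, and $\kappa(g\alpha)=\partial(q)$. By the above, every element of $\cD^\ep_2$ with zero diagonal arises in this way. For $\ep=-1$, all diagonal entries are zero. For $\ep=1$, they are arbitrary elements $q_{ii}=\kappa_{\pi_i}(\dot\pi_i)$ of $I_i$, and $\partial$ sends the diagonal matrix with these entries to $\kappa(\alpha^{\dot\pi,\lambda})$.

(2) We have $\dim\cD_2^-=4\binom m2$ and $\dim\cD^+_2=4\binom m2+m(4n+3)$.

(3) This follows from (1) and Proposition \ref{Gale1}. \end{proof}

\subsection{The 't Hooft components}

\begin{Thm}\label{Com1} Let $(\pi,\lambda)$ be general, and let $\cE$ be the associated symplectic 't Hooft bundle.
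\begin{enumerate}
\item If $G^+_2(n,2n+2,n+k)$ holds, then $\MI(n,k)$ is smooth at $\cE$ of dimension $4n^2+5nk$, and the symplectic 't Hooft bundles are dense in the component through $\cE$.
\item If $G^-_2(n,2n+2,n+k)$ holds as well, then $\Inst(n,k)$ is smooth at $\cE$ of dimension $4n^2+6nk-n-k+1$, and the 't Hooft bundles are dense in the component through $\cE$.
\end{enumerate}
\end{Thm}

\begin{proof} Let $\varphi:N\lra N'$ be a morphism from a smooth irreducible variety to a scheme of finite type, and suppose that $d\varphi_y$ is surjective. Then
\[ \dim T_{\varphi(y)}N'=\rk d\varphi_y\le\dim\overline{\varphi(N)}\le\dim_{\varphi(y)}N'\le\dim T_{\varphi(y)}N'.\]
Hence $N'$ is smooth at $\varphi(y)$, and $\overline{\varphi(N)}$ is the component through this point.

(1) Consider the morphism $\varphi:(g,\pi,\lambda)\mapsto g\alpha^{\pi,\lambda}$ to $\cQ$, with $g\in\Sp(B)$ and $(\pi,\lambda)$ admissible. Its image is the set of points defining symplectic 't Hooft bundles. Its differential at $(1,\pi,\lambda)$ has image $T^+_0$, which equals $T_\alpha\cQ$ by Proposition \ref{Tan1}(3). In view of \eqref{E:Grp}, the resulting component of $\MI(n,k)$ has dimension
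\[ m(6n+3k+1)-k^2-m(2m+1)=4n^2+5nk.\]

(2) We use the morphism $(g,\pi,\lambda',\lambda)\mapsto((g^\dagger)^{-1}\alpha^{\pi,\lambda'},g\alpha^{\pi,\lambda})$ to $\cP$, with $g\in\GL(B)$. Its differential at $(1,\pi,\lambda,\lambda)$ sends $g\in\fg^\ep$ to $(\ep g\alpha,g\alpha)$. The image of the differential also contains all pairs $(\alpha^{\pi,\dot\lambda'},\alpha^{\pi,\dot\lambda})$ and $(\alpha^{\dot\pi,\lambda},\alpha^{\dot\pi,\lambda})$. It therefore contains $(\ep\xi,\xi)$ for every $\xi\in T_0^\ep$. By \eqref{E:TP} and Proposition \ref{Tan1}(3), the differential is surjective. The resulting component of $\Inst(n,k)$ has dimension
\[ m(8n+6k-1)-(2k^2+4m^2-1)=4n^2+6nk-n-k+1. \qedhere\]
\end{proof}

\noindent
Parts (1) and (2) of Theorem A follow by combining Theorem \ref{Glu1} with Theorem \ref{Com1}. The equality $T_\alpha\cQ=T_0^+$, with $\dim T_\alpha\cQ=(n+k)(6n+3k+1)$, is Ottaviani's conjecture in the form stated in \cite[Rem.\,3.7]{CHMS14}.

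\subsection{Applications: Reducibility}
The following deduction is due to Costa, Hoffmann, Mir\'o-Roig and Schmitt in the symplectic case. It yields Theorem A(3).

\begin{Cor}\label{Red1} Let $k\ge 3$. Under the hypothesis of Theorem \ref{Com1}(1), the space $\MI(n,k)$ is reducible. Under that of Theorem \ref{Com1}(2), so is $\Inst(n,k)$. \end{Cor}

\begin{proof} By Lemma \ref{tH1}(3) and semicontinuity, every bundle $\cE$ in one of the components of Theorem \ref{Com1} satisfies $h^0(\cE(1))\ge n$. On the other hand, for all $n\ge2$ and $k\ge3$ there is a symplectic instanton bundle $\cE'$ of Rao--Skiti type with $H^0(\cE'(1))=(0)$, see \cite[Ex.\,3.12, Prop.\,3.13]{CHMS14}. \end{proof}

\subsection{Applications: Small charges}
We begin with a second source of exact configurations in degree $1$.

\begin{Lem}\label{Sm1} Let $n\ge 3$ and $k\ge 5$. Then $G^+_1(n+1,2n+2,n+k)$ holds. \end{Lem}

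\begin{proof} Put $s:=n+1$ and $h:=k-1$, so that $s,h\ge 4$ and $m=s+h$. Split $\{1,\ldots,m\}$ into $h$ sets $\Gamma_a$ whose sizes differ by at most $1$. Any two of them contain at most $s$ indices in total. For $s\le h$ this holds because $|\Gamma_a|\le 2$. For $s>h$, the other sets contain at least $2(h-2)\ge h$ indices.

Let $f_1,\ldots,f_h$ be a basis of an $h$-dimensional space, and put $\lambda_i:=f_a$ for $i\in\Gamma_a$. Let $R\subseteq\CC^m$ be the space of relations among the $\lambda_i$, and take general $Z_i$. We apply Proposition \ref{Gale1} with $d=1$. The $I_i$ are general planes in the $2s$-dimensional space $V^*$, so the sum $\sum_{i\in\Gamma_a\cup\Gamma_b}I_i$ is direct. In particular, $\cD_1^+$ consists of diagonal matrices, and $\partial$ is injective.

Let $(q_i)\in\cK^+_1$, and write $q_i=\sum_bf_b\otimes q_i^b$. For $a\ne b$ we have $\sum_{i\in\Gamma_a}q_i^b=\sum_{j\in\Gamma_b}q_j^a$, so all these terms vanish. Hence $q_i\in\lambda_i\otimes I_i$, and $\partial$ is surjective. \end{proof}

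\begin{proof}[Proof of Theorem B] (1) We use two results of \cite{CHMS14}, both concerning general $(\pi,\lambda)$:
\begin{enumerate}
\item[(a)] For $(n,k)\in\{(3,6),(3,7),(3,8),(4,5)\}$, a machine computation gives $\dim T^+=m(6n+3k+1)$, see \cite[Rem.\,3.7]{CHMS14}.
\item[(b)] For $k\ge3$, we have $h^0((\ker\beta)(1))=m$, see \cite[Prop.\,3.1(iv)]{CHMS14}.
\end{enumerate}
In view of \eqref{E:Kos}, (b) says that the map $\bigoplus_iI_i\lra A^*\otimes S^2V^*$, $(q_i)\mapsto\sum_i\lambda_i\otimes q_i$, is injective. If $q\in\cD_2^+$ lies in $\ker\partial$, then $\sum_i\lambda_i\otimes q_{ij}=0$ for every $j$ by symmetry, so $q=0$. Thus $\partial$ is injective. For the four pairs in (a), Proposition \ref{Tan1} gives $\dim\cK^+_2=\dim\cD^+_2$, and Proposition \ref{Gale1} yields $G^+_2(n,2n+2,n+k)$.

By Lemma \ref{Sm1} and Lemma \ref{En1}, this statement passes from $(n,k)$ to $(n+1,k)$ whenever $n\ge3$ and $k\ge5$. Together with Theorem \ref{Glu1}, this covers the stated range. We now apply Theorem \ref{Com1}(1) and Corollary \ref{Red1}.

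(2) The image of the morphism $\varphi$ in the proof of Theorem \ref{Com1}(1) has dimension equal to the generic rank of $d\varphi$. By Proposition \ref{Tan1}, this is at most $m(6n+3k+1)$. The scheme $\cQ$ is defined in $\cH^\circ$ by $\binom{2n+3}{2}\binom k2$ equations, and $\dim\cH=4mk(n+1)$. Hence the image of $\varphi$ is not dense in a component of $\cQ$ whenever
\[ \Delta(n,k):=4mk(n+1)-\binom{2n+3}{2}\binom k2-m(6n+3k+1)\]
is positive. We have
\[ \Delta(n,3)=5n-3,\quad \Delta(n,4)=(2n-1)(6-n),\quad \Delta(3,5)=8,\quad \Delta(2,k)=\tfrac12(-3k^2+31k-52),\]
and these numbers are positive in the cases listed. \end{proof}

\begin{Remark} For $n=2$, the bound $k\ge 9$ of Theorem A(1) is thus optimal. \end{Remark}

\end{document}
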